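\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{ntn}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\cont}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\mathbf b}
\newcommand{\md}{\,\mathrm d}
\newcommand{\de}{\delta}
\newcommand{\bde}{\boldsymbol\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\qd}{\mathtt d}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\BV}{Var}
\DeclareMathOperator{\BC}{Cov}
\DeclareMathOperator{\rea}{Re}
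\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Sharp asymptotics for random polyhedra]{Sharp Thresholds and Exact Asymptotics for Random Polyhedra in Strongly $\C$-Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athreya, Gupta and Yogeshwaran introduced random polyhedra generated by Poisson or binomial points on the boundary of a strongly $\C$-convex domain in $\C^d$, and conjectured the best constant in the resulting volume approximation. We prove their conjecture. In particular, the normalized M\"obius--Fefferman measure is the optimal sampling distribution. We then go past the leading order. We find an asymptotic formula for the probability that the polyhedron is not contained in the domain. It holds throughout the critical window, and gives a Gumbel law of Hall--Janson type in a sub-Riemannian setting. For both processes, we also obtain the second term of the expected missed volume, exact variance asymptotics, and a Berry--Esseen bound of order $n^{-1/2}$.
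\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

When a smooth convex body is approximated by a polytope built from random boundary points, the best sampling density is that of the affine surface area. For inscribed polytopes this is due to Sch\"utt and Werner \cite{SW} and Reitzner \cite{Re}, and for circumscribed polytopes to B\"or\"oczky and Reitzner \cite{BR}. Fluctuations are also well understood in several real models. See Calka and Yukich \cite{CY} for exact variance asymptotics, and \cite{LSY,RS} for Berry--Esseen bounds without logarithmic losses.

Following the deterministic work of Gupta (see \cite{Gu} and the discussion in \cite{AGY}), Athreya, Gupta and Yogeshwaran \cite{AGY} developed a complex counterpart of this theory. Their polyhedra need not lie inside the domain, and their limit theorems assume that containment is sufficiently likely. They left open when this assumption holds, and conjectured the best limiting constant compatible with it. In this article, we prove the conjecture, determine the probability of non-containment up to a factor $1+o(1)$, and replace the variance bounds of \cite{AGY} by asymptotic equalities.

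\subsubsection*{\bf Organization of the paper.} Section~\ref{SS:context} describes the model, the earlier results and our methods. The theorems are stated in Section~\ref{S:results}. Section~\ref{S:geom} contains the deterministic estimates, and Section~\ref{S:proofs} the probabilistic arguments, with one subsection for each theorem. Appendix~\ref{A:normal} states the normal approximation bound that we use. Appendix~\ref{A:cell} contains a computation for a Poisson polytope.

\subsubsection*{\bf Convention on constants.} The letters $c,C$ stand for positive constants that may differ at each occurrence. They may depend on the domain, the density and the sequence of size functions, but not on $n$ or on points of the domain. We write $a\approx b$ if $ca\le b\le Ca$. Estimates involving $n$ are asserted for all sufficiently large $n$.

\subsection{Context and Contribution}\label{SS:context}

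\subsubsection*{\bf Domains and induced polyhedra.} Let $D\subset\C^d$, $d\geq2$, be a bounded domain with $\cont^2$ boundary $bD$. We write $\lambda$ for Lebesgue measure, $\sigma$ for surface measure on $bD$, and $N(w)$ for the inner unit normal at $w\in bD$. With the Hermitian product $\langle z,w\rangle=\sum z_j\overline w_j$, the complex tangent space at $w$ is $\mathcal H_wbD=\{v:\langle v,N(w)\rangle=0\}$. Let $Q_w$ be the real-linear symmetric operator on $\mathcal H_wbD$ whose quadratic form is one half of the second fundamental form of $bD$. Throughout, $D$ is \emph{strongly $\C$-convex}, i.e., every $Q_w$ is positive definite.

Put $L(z,w)=\langle z-w,N(w)\rangle$, so that $|L(z,w)|$ is the distance from $z$ to $w+\mathcal H_wbD$. A finite \emph{source set} $\varphi\subset bD$ and a \emph{size function} $\bde:bD\to(0,\infty)$ determine the open set
\[
\{z\in\C^d:|L(z,w)|>\bde(w)\ \text{for all}\ w\in\varphi\}.
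\]
The \emph{induced polyhedron} $P(\varphi;\bde)$ consists of the components of this set that meet $D$.

\subsubsection*{\bf Random polyhedra.} Let $\mu=f\sigma$ be a probability measure on $bD$. The source set $\varphi_n$ is either a Poisson process $\eta_n$ with intensity measure $n\mu$, or a binomial process $\beta_n$ of $n$ independent points with law $\mu$. Given size functions $\bde_n$, set
\[
\de_n=\Big(\frac{\log n}{n}\Big)^{1/d},\qquad V_n=\lambda\big(D\setminus P(\varphi_n;\bde_n)\big),\qquad p_n=\BP\big(P(\varphi_n;\bde_n)\not\subset D\big).
\]
The \emph{error of approximation} $\de_V(n)$ equals $V_n$ if $P(\varphi_n;\bde_n)\subset D$, and $\lambda(D)$ otherwise.

\subsubsection*{\bf Earlier results and the conjecture.} Let $\bde_n=g\de_n$ with $g$ positive and H\"older continuous. By \cite[Theorem 2.3]{AGY}, if $p_n\to0$, then $\de_V(n)/\de_n\to\int g\md\sigma$ in probability. By \cite[Proposition 2.6]{AGY}, this hypothesis holds if $\min g$ is above one unspecified constant, and fails if it is below another. The best limit for a given $f$ is
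\[
v_D^*(f)=\inf\Big\{\int_{bD}g\md\sigma:\ g>0\ \text{is continuous, and}\ p_n\to0\ \text{for}\ \bde_n=g\de_n\Big\},
\]
and \cite[Conjecture 1.1]{AGY} predicts that, for positive continuous $f$,
\begin{equation}\label{E:conj}
v_D^*(f)=(h_d\kappa_{2d-2})^{-1/d}\int_{bD}\frac{(16\nu_D)^{1/(2d)}}{f^{1/d}}\md\sigma .
\end{equation}
Here $h_d=\int_{-\pi/2}^{\pi/2}\cos^d\psi\md\psi$, $\kappa_j$ is the volume of the unit ball of $\R^j$, and $\nu_D(w)=\frac1{16}\det_\R Q_w$ is the complex-restricted curvature. (This expression for $\nu_D$ is obtained by expanding the bordered determinant in \cite[Definition B.3]{AGY}; compare \cite[Lemma 3.3]{AGY}.)

Under the stronger hypothesis $p_n=o(n^{-1-2/d-\epsilon})$, \cite[Theorems 2.4 and 2.5]{AGY} place $n^{1+2/d}\BV\de_V(n)$ between $c(\log n)^{-2-2/d}$ and $C(\log n)^{2+2/d}$, and give a central limit theorem with Wasserstein error $C(\log n)^{6+6/d}n^{-\min\{\epsilon,1\}/2}$. For $\beta_n$, the lower variance bound was left open, and the central limit theorem is conditional on it. We know of no later results on this model.

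\subsubsection*{\bf Overview of the results.} Everything is governed by the explicit number $\theta_0$ in \eqref{E:theta}. For both point processes, we prove the following.
\begin{itemize}
\item[1.] Containment has a sharp threshold at $\theta_0=1$, and \eqref{E:conj} is true (Theorem~\ref{T:threshold} and Corollary~\ref{C:conj}).
\item[2.] We have $p_n\sim1-e^{-\gamma_n}$ for an explicit integral $\gamma_n$. For H\"older data, this gives a Gumbel law, and a necessary and sufficient condition on $g$ for $p_n\to0$ (Theorem~\ref{T:window} and Corollary~\ref{C:gumbel}).
\item[3.] With no assumption on $p_n$, the variance of $V_n$ is asymptotic to an explicit positive multiple of $n^{-1-2/d}(\log n)^{-2/(d(2d-1))}$ (Theorem~\ref{T:variance}).
\item[4.] The variable $V_n$ is asymptotically normal at rate $n^{-1/2}$. For the standardized error $\de_V(n)$, asymptotic normality has a sharp threshold at $\theta_0=2+2/d$ (Theorem~\ref{T:clt}).
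\end{itemize}

\subsubsection*{\bf Comparison with coverage results.} It is shown in \cite{AGY} that containment amounts to the coverage of $bD$ by the caps $\{z\in bD:|L(z,w)|\le\bde(w)\}$, $w\in\varphi$. In the real setting, Glasauer and Schneider \cite{GS} could use the coverage theorem of Janson \cite{Ja}. That theorem, the related ones of Flatto and Newman \cite{FN} and Hall \cite{Ha}, and the recent ones of Penrose and Yang \cite{PY1,PY2} concern Euclidean or Riemannian geometry. Our caps instead have width $\de$ in one direction and $\sqrt\de$ in the others. After rescaling, they are sheared copies of one another, and their shape varies along $bD$.

\subsubsection*{\bf Overview of the proofs.} We rescale $bD$ so that a cap has unit size. The sources then have intensity of order $\log n$ in $\R^{2d-1}$, and three scales matter.

At scale $1$, a packing and covering argument of a standard kind (compare Penrose \cite{Pe}) locates the threshold. This is enough for the conjecture.

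At scale $1/\log n$, an uncovered region resembles a Poisson polytope, as in \cite{Ha}. We compute the probability that a small box meets such a region by weighting each uncovered point with the reciprocal of the uncovered area. This is the harmonic mean formula from Aldous's clumping method \cite{Al}. Shrinking the caps slightly makes the weights bounded, so that first moment estimates and $\cont^2$ regularity suffice. We then combine independent boxes, as is done in \cite{PY1}.

The volume fluctuates at scale $(\log n)^{-1/(2d-1)}$, the spacing of the sources. There the shear is negligible, and the depth of a cut is a quadratic function of the position. This leads to the random quantization problem in $\R^{2d-1}$, for which see Zador \cite{Za} and Yukich \cite{Yu}. We compute the first two moments directly, and obtain normal approximation from the general bounds in \cite{LSY}.

\section{Sharp limit theorems for random polyhedra}\label{S:results}

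\subsection{Assumptions and constants}\label{SS:constants}
Let $m=2d-1$. We always assume that $f$ is measurable with $0<\inf f\le\sup f<\infty$, and that
\[
\bde_n=g_n\de_n,\quad\text{where $g_n$ and $g$ are positive and continuous, and $g_n\to g$ uniformly.}
\]
Where stated, we also assume that
\begin{equation}\label{E:H}
\sup_n\|g_n\|_{\cont^\alpha(bD)}<\infty\quad\text{for some}\ \alpha\in(0,1].\tag{H}
\end{equation}
The setting of \cite{AGY} is the case $g_n=g\in\cont^\alpha(bD)$.

For a positive definite real-linear symmetric operator $Q$ on $\C^{d-1}$, let $k(Q)=h_d\kappa_{2d-2}(\det Q)^{-1/2}$. Identifying $\mathcal H_zbD$ unitarily with $\C^{d-1}$, put
\begin{equation}\label{E:theta}
k_D(z)=k(Q_z),\qquad g_*=(fk_D)^{-1/d},\qquad\theta=(g/g_*)^d,\qquad\theta_0=\essinf_{bD}\theta.
\end{equation}
The right-hand side of \eqref{E:conj} is $\int g_*\md\sigma$. For $y\in\overline D$, let
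\[
G_n(y)=\{w\in bD:|L(y,w)|\le\bde_n(w)\},\qquad\Lambda_n(y)=n\mu(G_n(y)).
\]
Thus $G_n(y)$ is the set of sources that would remove $y$. It is a variant of the visibility regions of \cite{AGY}.

One more constant appears in the critical window. Let $\psi$ have density $\cos^{d-2}\psi/h_{d-2}$ on $(-\pi/2,\pi/2)$, and let $\omega$ be independent of $\psi$ and uniform on the unit sphere of $\C^{d-1}$. Denote their joint law by $\varpi$, and set
\begin{equation}\label{E:b}
\bb=\bb(\psi,\omega)=\big(2\sqrt{\cos\psi}\;e^{i\psi}Q^{1/2}\omega,\ \sin\psi\big)\in\C^{d-1}\times\R=\R^m.
\end{equation}
Let $\angle(b_1,\dots,b_m)$ be the fraction of the unit sphere of $\R^m$ that lies in the convex cone generated by $b_1,\dots,b_m$. With independent copies $\bb_1,\dots,\bb_m$ of $\bb$, define
\[
\fa(Q)=\frac{d^{\,m}k(Q)}{m!}\,\BE\big[|\det(\bb_1,\dots,\bb_m)|\,\angle(\bb_1,\dots,\bb_m)\big],\qquad\fa_D(z)=\fa(Q_z).
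\]
The function $\fa$ is positive, continuous, and invariant under unitary conjugation. Hence $\fa_D$ is a well-defined positive continuous function on $bD$.

\subsection{Main results} Each statement below holds for both $\varphi_n=\eta_n$ and $\varphi_n=\beta_n$.

\begin{theorem}[\bf Containment Threshold and Convergence]\label{T:threshold}\
\begin{itemize}
\item[$(a)$] If $\theta_0<1$, then $p_n\to1$. If $\theta_0\geq1$, then $p_n=n^{1-\theta_0+o(1)}$.
\item[$(b)$] $V_n/\de_n\to\int_{bD}g\md\sigma$ in $L^r$ for every $r\in[1,\infty)$.
\item[$(c)$] The convergence $\de_V(n)/\de_n\to\int_{bD}g\md\sigma$ holds in probability if and only if $p_n\to0$. It holds in $L^r$ if and only if $p_n=o(\de_n^r)$, which is true for $\theta_0>1+r/d$ and false for $\theta_0<1+r/d$.
\end{itemize}
\end{theorem}

\begin{cor}[\bf The Optimal Constant]\label{C:conj}
Formula \eqref{E:conj} holds for every positive continuous density $f$. Moreover,
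\[
\min_fv_D^*(f)=(h_d\kappa_{2d-2})^{-1/d}\Big(\int_{bD}(16\nu_D)^{\frac1{2d+2}}\md\sigma\Big)^{\frac{d+1}d},
\]
and the only minimizer is the M\"obius--Fefferman density, proportional to $\nu_D^{1/(2d+2)}$.
\end{cor}

Theorem~\ref{T:threshold} does not decide containment when $\theta_0=1$, which is where the optimal constant occurs. The next result covers this case too.

\begin{theorem}[\bf Probability of Containment]\label{T:window}
Assume \eqref{E:H}, and let $f$ be continuous. Then
\[
p_n=(1+o(1))\big(1-e^{-\gamma_n}\big),\qquad\text{where}\quad\gamma_n=n\int_{bD}\fa_D\,\Lambda_n^{2d-2}e^{-\Lambda_n}\md\mu .
\]
\end{theorem}

\begin{cor}[\bf Gumbel Law and Containment Criterion]\label{C:gumbel}
Suppose that $bD$ is of class $\cont^{2,\alpha}$ and that $f\in\cont^\alpha(bD)$.
\begin{itemize}
\item[$(a)$] If $x\in\R$ and $\bde_n=g_*\big((\log n+(2d-2)\log\log n+x)/n\big)^{1/d}$, then
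\[
\BP\big(P(\varphi_n;\bde_n)\subset D\big)\longrightarrow\exp\Big(-e^{-x}\int_{bD}\fa_D\md\mu\Big).
\]
\item[$(b)$] If $\bde_n=g\de_n$ with $g\in\cont^\alpha(bD)$, then $p_n\to0$ if and only if
\[
\sigma\{g\le g_*+t\}=o(t^{2d-2})\quad\text{as}\ t\downarrow0.
\]
\end{itemize}
\end{cor}

We turn to the volume. Let $\chi=\big(8\nu_D/(gf^2)\big)^{1/m}$, $e_m=\Gamma(1+2/m)\kappa_m^{-2/m}$, and
\[
c_m=\int_0^\infty\!\!\int_0^\infty\!\!\int_{\R^m}e^{-|B|-|B'|}\big(e^{|B\cap B'|}-1\big)\md x\md h\md h'.
\]
Here $B,B'\subset\R^m$ are the balls with centres $0,x$ and radii $\sqrt h,\sqrt{h'}$, and $|\cdot|$ is volume.

\begin{theorem}[\bf Expectation and Variance Asymptotics]\label{T:variance}
Assume \eqref{E:H}. Then
\begin{align}
\BE V_n&=\int_{bD}\bde_n\md\sigma-\Big(e_m\int_{bD}\chi\md\sigma+o(1)\Big)\frac{\de_n}{(\log n)^{2/m}},\label{E:mean}\\
\tau_n^2:=\BV V_n&=(\mathfrak s+o(1))\,n^{-1-\frac2d}\,(\log n)^{-\frac2{d(2d-1)}},\label{E:var}
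\end{align}
where
\[
\mathfrak s=\begin{cases}\displaystyle c_m\int_{bD}\frac{\chi^2}f\md\sigma&\text{for}\ \eta_n,\\[3mm]
\displaystyle c_m\int_{bD}\frac{\chi^2}f\md\sigma-\Big(\frac{2e_m}m\int_{bD}\chi\md\sigma\Big)^2&\text{for}\ \beta_n.\end{cases}
\]
In both cases, $0<\mathfrak s<\infty$.
\end{theorem}

Let $Z$ be a standard normal variable. We use the Kolmogorov distance $d_K(X,Y)=\sup_t|\BP(X\le t)-\BP(Y\le t)|$ and the Wasserstein distance $d_W(X,Y)=\sup_\phi|\BE\phi(X)-\BE\phi(Y)|$, where $\phi$ runs over $1$-Lipschitz functions.

\begin{theorem}[\bf Normal Approximation]\label{T:clt}
Assume \eqref{E:H}, and let $d_\bullet$ be $d_K$ or $d_W$.
\begin{itemize}
\item[$(a)$] $d_\bullet\big((V_n-\BE V_n)/\tau_n,Z\big)\le Cn^{-1/2}$.
\item[$(b)$] Suppose that $p_n\to0$. Then $\BV\de_V(n)=\tau_n^2+(\lambda(D)^2+o(1))p_n$, and
\[
d_\bullet\Bigg(\frac{\de_V(n)-\BE\de_V(n)}{\sqrt{\BV\de_V(n)}},Z\Bigg)\le C\Big(\frac1{\sqrt n}+\frac{p_n}{\tau_n^2}\Big).
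\]
The left-hand side tends to $0$ if and only if $p_n=o(\tau_n^2)$. This is true for $\theta_0>2+2/d$ and false for $\theta_0<2+2/d$.
\end{itemize}
\end{theorem}

\subsection{Remarks}\

\smallskip\noindent{\em The hypothesis in \cite{AGY}.} The condition that $p_n=o(n^{-1-2/d-\epsilon})$ for some $\epsilon>0$ is equivalent to $\theta_0>2+2/d$. Under it, \eqref{E:var} holds for $\de_V(n)$ too, and the bound in Theorem~\ref{T:clt}$(b)$ is $O(n^{-1/2}+n^{-\epsilon}\log n)$.

\smallskip\noindent{\em Attaining the optimal constant.} In the setting of Corollary~\ref{C:gumbel}, the size function $g_*\de_n$ gives $p_n\to1$, so the infimum defining $v_D^*(f)$ is not attained. Replacing $\log n$ by $\log n+(2d-1)\log\log n$ in this size function gives $p_n\to0$, and then $\de_V(n)/\de_n\to v_D^*(f)$ in probability.

\smallskip\noindent{\em Approximation in mean.} The penalty changes the best constant for the expected error. For continuous $f$, Theorem~\ref{T:threshold} shows that the infimum over $g$ of $\liminf_n\BE\de_V(n)/\de_n$ is $(1+1/d)^{1/d}v_D^*(f)$.

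\smallskip\noindent{\em Other size functions.} As in \eqref{E:conj}, optimality refers to size functions with a continuous limiting profile. We do not know whether deterministic size functions that oscillate within a single cap can do better.

\section{Geometric estimates}\label{S:geom}

\begin{ntn}
Points of $\R^m=\C^{d-1}\times\R$ are written $u=(\xi,t)$ and $v=(\xi',t')$, with real inner product $u\cdot v$. The closed ball of radius $R$ about $0\in\R^m$ is $\BB_R$. The quadratic form of $Q$ is $q(\xi)=\rea\langle Q\xi,\xi\rangle$. For $z\in bD$, we put $G(z;\rho)=\{w\in bD:|L(z,w)|\le\rho\}$.
\end{ntn}

\subsection{Preliminaries}
The one global fact that we need is the inequality
\begin{equation}\label{E:convex}
|L(y,w)|\geq c\|y-w\|^2,\qquad y\in\overline D,\ w\in bD;
\end{equation}
see \cite{LS} and \cite[Lemma 3.5]{AGY}. The following consequences are also in these papers. For $z,\zeta,w\in bD$, we have $L(z,w)=L(z,\zeta)+L(\zeta,w)+\langle z-\zeta,N(w)-N(\zeta)\rangle$. Since $N$ is Lipschitz, this identity and its case $w=z$ give
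\begin{equation}\label{E:triangle}
\begin{split}
|L(z,w)|&\le|L(z,\zeta)|+|L(\zeta,w)|+C|L(z,\zeta)L(\zeta,w)|^{1/2},\\
|L(\zeta,z)|&\le C|L(z,\zeta)|.
\end{split}
\end{equation}
An open set containing a point of $\overline D$ meets $D$. So a point $y\in\overline D$ lies in $P(\varphi;\bde_n)$ exactly when $\varphi\cap G_n(y)=\emptyset$. A connected set that meets $D$ and avoids $bD$ lies in $D$. Hence, as in \cite[Lemma 3.14]{AGY},
\begin{gather}
P(\varphi;\bde_n)\not\subset D\iff\varphi\cap G_n(z)=\emptyset\ \text{for some}\ z\in bD,\label{E:cover}\\
\lambda\big(D\setminus P(\varphi;\bde_n)\big)=\int_D\one[\varphi\cap G_n(y)\neq\emptyset]\md\lambda(y).\label{E:volume}
\end{gather}

\subsection{Scaling and area estimates}
Given $p\in bD$, choose unitary affine coordinates in which $p=0$ and $N(p)=(0,\dots,0,i)$. Near $0$, the domain is $\{\ima z_d>F(z_1,\dots,z_{d-1},\rea z_d)\}$, where $F(0)=0$ and $\nabla F(0)=0$. By compactness, the size of this neighbourhood, a bound for the Hessian of $F$, and a modulus of continuity for that Hessian can all be taken independent of $p$ and of the coordinates. The operators $Q_p$, now acting on $\C^{d-1}$, lie in a compact set of positive definite operators. Define
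\begin{gather*}
\Phi(u)=\Phi_{p,\de}(u)=\big(\sqrt\de\,\xi,\ \de t+iF(\sqrt\de\,\xi,\de t)\big),\qquad\ell_{p,\de}(u,v)=\de^{-1}L(\Phi u,\Phi v),\\
\ell_Q(u,v)=q(\xi-\xi')-i\big(t-t'+2\ima\langle\xi-\xi',Q\xi'\rangle\big).
\end{gather*}

\begin{lemma}\label{L:scaling}
Fix $A>0$. As $\de\to0$, the following hold uniformly in $p\in bD$, $u,v\in\BB_A$ and $s\in[0,A]$.
\begin{itemize}
\item[$(a)$] The pullback of $\sigma$ by $\Phi$ has density $(1+o(1))\de^d$.
\item[$(b)$] $\|\ell_{p,\de}-\ell_{Q_p}\|_{\cont^1(\BB_A\times\BB_A)}=o(1)$.
\item[$(c)$] With both error terms real,
\[
\de^{-1}L\big(\Phi u+\de sN(\Phi u),\Phi v\big)=s+\ell_{Q_p}(u,v)+o(1)\|u-v\|^2+i\,o(1)\|u-v\|.
\]
\item[$(d)$] $G(p;A\de)\subset\Phi(\BB_{A'})$, where $A'$ depends only on $A$ and $D$.
\end{itemize}
If $bD$ is of class $\cont^{2,\alpha}$, the terms $o(1)$ in $(a)$ and $(b)$ are $O(\de^{\alpha/2})$.
\end{lemma}

\begin{proof}
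Let $F_\de(\xi,t)=\de^{-1}F(\sqrt\de\,\xi,\de t)$. Its Hessian in $\xi$ is $2Q_p+o(1)$, and its other second derivatives are $O(\sqrt\de)$. So $F_\de(\xi,t)-q(\xi)\to0$ in $\cont^2(\BB_A)$, at rate $\de^{\alpha/2}$ in the $\cont^{2,\alpha}$ case. Consequently,
$J=(1+\de\|\nabla_\xi F_\de\|^2+(\partial_tF_\de)^2)^{1/2}\to1$ in $\cont^1(\BB_A)$, at least as fast. The density in $(a)$ is $\de^dJ$.

Viewing $\nabla_\xi F_\de$ as a vector in $\C^{d-1}$, we have $N\circ\Phi=J^{-1}(-\sqrt\de\,\nabla_\xi F_\de,\ i-\partial_tF_\de)$. Therefore
\begin{align*}
J(v)\rea\ell_{p,\de}(u,v)&=F_\de(u)-F_\de(v)-\nabla F_\de(v)\cdot(u-v),\\
-J(v)\ima\ell_{p,\de}(u,v)&=t-t'+\ima\langle\xi-\xi',\nabla_\xi F_\de(v)\rangle+(F_\de(u)-F_\de(v))\,\partial_tF_\de(v).
\end{align*}
These formulas give $(b)$. With Taylor's theorem, they also give $(c)$ for $s=0$. For general $s$, the left-hand side of $(c)$ has the extra term $s\langle N(\Phi u),N(\Phi v)\rangle$. If $\Delta=\|N(\Phi u)-N(\Phi v)\|$, this term has real part $s(1-\Delta^2/2)$ and imaginary part $O(\Delta)$. As $\Delta\le C\sqrt\de\,\|u-v\|$, we obtain $(c)$.

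Finally, if $w\in G(p;A\de)$, then $\|w-p\|\le C\sqrt\de$ by \eqref{E:convex}, and $|w_d|=|L(w,p)|\le C\de$ by \eqref{E:triangle}. This proves $(d)$.
\end{proof}

Note that $\ell_Q(0,v)=q(\xi')+i(t'+2\ima\langle\xi',Q\xi'\rangle)$. On $\{\xi'\neq0\}$, introduce polar coordinates $(r,\psi,\omega)$ by
\[
\ell_Q(0,v)=re^{i\psi},\qquad\xi'=\sqrt{r\cos\psi}\;Q^{-1/2}\omega,\qquad|\psi|<\pi/2,\quad\|\omega\|=1.
\]
Replacing $t'$ by $\ima\ell_Q(0,v)$ preserves volume. With $\mathrm d\omega$ the surface measure on the sphere, we get
\begin{equation}\label{E:polar}
\mathrm dv=\frac{(r\cos\psi)^{d-2}}{2\sqrt{\det Q}}\,r\md r\md\psi\md\omega=d\,k(Q)\,r^{d-1}\md r\md\varpi,
\end{equation}
since the sphere has area $(2d-2)\kappa_{2d-2}$ and $(d-1)h_{d-2}=d\,h_d$.

\begin{lemma}\label{L:area}
Let $\rho\to0$.
\begin{itemize}
\item[$(a)$] $\sigma(G(z;\rho))=(1+o(1))k_D(z)\rho^d$ uniformly in $z\in bD$. If $bD$ is of class $\cont^{2,\alpha}$, the term $o(1)$ is $O(\rho^{\alpha/2})$.
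\item[$(b)$] Every Borel set $U\subset bD$ contains points $z_1,\dots,z_j$, with $c\,\sigma(U)\rho^{-d}\le j\le C\rho^{-d}$, such that the sets $G(z_i;\rho)$ are disjoint and $\min_i|L(z,z_i)|\le C\rho$ for all $z\in U$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:scaling}, $\Phi_{z,\rho}^{-1}G(z;\rho)$ lies between two sets of the form $\{r\le1+o(1)\}$. So $(a)$ follows from \eqref{E:polar}. For $(b)$, take a maximal family of disjoint sets $G(z_i;\rho)$ with $z_i\in U$. For each $z\in U$, the set $G(z;\rho)$ meets one of them. By \eqref{E:triangle}, $|L(z,z_i)|$ and $|L(z_i,z)|$ are then at most $C\rho$. Both bounds on $j$ now follow from $(a)$.
\end{proof}

The first part is the $\cont^2$ form of an area estimate in \cite[Section 3.3 and Appendix C]{AGY}.

\subsection{Estimates near the edge of a cap}
The next lemma describes the sources whose caps have their edge very close to a given point. After magnification, these caps become half-spaces.

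\begin{lemma}\label{L:shell}
Let $z_n\in bD$, $\rho_n\to0$ and $a_n\to\infty$, and suppose that $Q_{z_n}\to Q$. Fix $R,T>0$, and fix $A$ with $\BB_A\supset\{r\le2\}$. Put
\[
\ell_n=\ell_{z_n,\rho_n},\qquad h=h(v)=a_n\big(|\ell_n(0,v)|-1\big).
\]
Up to a null set, $(h,\psi,\omega)$ are coordinates on the shell $\{v\in\BB_A:|h(v)|\le T\}$, with $h$ ranging over $[-T,T]$ for each $(\psi,\omega)$. Uniformly on this shell, and for $x\in\BB_R$,
\begin{align}
a_n\md v&=(1+o(1))\,d\,k(Q)\md h\md\varpi,\label{E:shell1}\\
a_n\big(|\ell_n(x/a_n,v)|-1\big)&=h-\bb(\psi,\omega)\cdot x+o(1).\label{E:shell2}
\end{align}
\end{lemma}

\begin{proof}
We have $\ell_n\to\ell_Q$ in $\cont^1(\BB_A\times\BB_A)$, so $r=1+o(1)$ on the shell. For fixed $(\psi,\omega)$, the curve $r\mapsto v$ has uniformly bounded speed on $[1/2,2]$. Hence $\partial_r|\ell_n(0,v)|=1+o(1)$ there. This proves the first claim and, with \eqref{E:polar}, also \eqref{E:shell1}.

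The differential of $\ell_Q(\cdot,v)$ at $0$ is $(\xi,t)\mapsto-2\langle\xi,Q\xi'\rangle-it$. When $r=1$, that of $|\ell_Q(\cdot,v)|$ is therefore
\[
(\xi,t)\mapsto\rea\Big(e^{-i\psi}\big(-2\langle\xi,Q\xi'\rangle-it\big)\Big)=-\bb(\psi,\omega)\cdot(\xi,t).
\]
The mean value theorem and the $\cont^1$ convergence give \eqref{E:shell2}.
\end{proof}

\subsection{Depth estimates}\label{SS:depth}
In this subsection, we assume \eqref{E:H}. Put $\eps_n=(\log n)^{-1/m}$, so that $n\de_n^d\eps_n^m=1$. Write $\Phi_z=\Phi_{z,\de_n}$, and define
\[
\qd(z,w)=\frac1{\eps_n}\Big(\frac{\|z-w\|}{\sqrt{\de_n}}+\frac{|L(z,w)|}{\de_n}\Big),\qquad\mathtt B(z,\rho)=\{w\in bD:\qd(z,w)\le\rho\}.
\]
By \eqref{E:triangle}, $\qd$ is symmetric and satisfies the triangle inequality up to constant factors independent of $n$. For bounded $v$, Lemma~\ref{L:scaling} gives $|\ell_{z,\de_n}(0,v)|\le C\|v\|$ and $|t'|\le|\ell_{z,\de_n}(0,v)|+C\|\xi'\|+o(1)\|v\|$. Also, $\|\xi'\|\le\|z-\Phi_zv\|/\sqrt{\de_n}\le C\|v\|$. Thus, using Lemma~\ref{L:scaling}$(a)$ and $(d)$, for each fixed $A$,
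\begin{equation}\label{E:balls}
\qd(z,\Phi_zv)\approx\|v\|/\eps_n\quad(v\in\BB_A),\qquad n\sigma(\mathtt B(z,\rho))\approx\rho^m\quad(0<\rho\le A/\eps_n).
\end{equation}

Suppose that $y\in D$ and $w\in G_n(y)$. In the coordinates at $w$, we have $|y_d|\le C\de_n$ and, by \eqref{E:convex}, $\|y\|^2\le C\de_n$. So $y$ is at distance less than $A_0\de_n$ from $bD$, for a constant $A_0>1+\sup_n\|g_n\|_\infty$. We parametrize this layer by
\[
y(z,h)=z+\de_nsN(z),\qquad z\in bD,\quad s=g_n(z)-\eps_n^2h\in(0,A_0).
\]
Since $bD$ is $\cont^2$, the parametrization is bijective, and
\begin{equation}\label{E:jacobian}
\mathrm d\lambda(y)=(1+O(\de_n))\,\de_n\eps_n^2\md h\md\sigma(z).
\end{equation}
Let $\mathcal Q_z(\xi,t)=\rea\langle Q_z\xi,\xi\rangle+t^2/(2g(z))$. This positive definite form on $\R^m$ has determinant $8\nu_D(z)/g(z)$.

\begin{lemma}\label{L:depth}
There is a constant $C_0$ such that, for all points $y(z,h)$ of the layer,
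\begin{itemize}
\item[$(a)$] $G_n(y(z,h))$ is empty if $h<-1$, and lies in $\mathtt B(z,C_0\sqrt{h+1})$ otherwise;
\item[$(b)$] if $h\geq1$, then $G_n(y(z,h))\supset\mathtt B(z,\sqrt h/C_0)$, and so $\Lambda_n(y(z,h))\geq ch^{m/2}$.
\end{itemize}
Moreover, for fixed $z\in bD$, $h\in\R$ and $x,x'\in\R^m$, with $z'=\Phi_z(\eps_nx)$ and $w=\Phi_z(\eps_nx')$,
\begin{equation}\label{E:quadratic}
\frac{|L(y(z',h),w)|-\bde_n(w)}{\de_n\eps_n^2}\longrightarrow\mathcal Q_z(x-x')-h.
\end{equation}
\end{lemma}

\begin{proof}
Every $w$ in $G_n(y(z,h))$, or in $\mathtt B(z,\sqrt h)$ when $h\geq1$, satisfies $|L(z,w)|\le C\de_n$. So we need only consider $w=\Phi_zv$ with $v$ in a fixed ball. By \eqref{E:H}, $g_n(w)-g_n(z)=O(\de_n^{\alpha/2})=o(\eps_n^2)$. Hence, with $X=\de_n^{-1}|L(y(z,h),w)|$,
\begin{equation}\label{E:member}
w\in G_n(y(z,h))\iff X-s\le\eps_n^2(h+o(1)).
\end{equation}
By Lemma~\ref{L:scaling}$(c)$, $X^2-s^2=2sX_1+X_1^2+X_2^2$, where
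\[
X_1=q(\xi')+o(1)\|v\|^2,\qquad X_2=t'+2\ima\langle\xi',Q_z\xi'\rangle+o(1)\|v\|.
\]
If $s\geq\frac12\min g$, it follows that $X^2-s^2\approx\|v\|^2$, and so $X-s\approx\|v\|^2$. Then $(a)$ and $(b)$ follow from \eqref{E:member} and \eqref{E:balls}. If $s<\frac12\min g$, then $\eps_n^2h\approx1$. In this case, $(a)$ holds because $v$ is bounded, and $(b)$ holds for large $C_0$ because $X-s\le C\|v\|$.

For \eqref{E:quadratic}, apply Lemma~\ref{L:scaling}$(c)$ with $u=\eps_nx$, $v=\eps_nx'$ and $s=g_n(z')-\eps_n^2h\to g(z)$. If $x-x'=(\xi,t)$, the corresponding terms are $X_1=\eps_n^2(q(\xi)+o(1))$ and $X_2=-\eps_n(t+o(1))$. Indeed, the shear term in $\ell_Q$ is now $O(\eps_n^2)$. Thus $X-s=(X^2-s^2)/(X+s)=\eps_n^2(\mathcal Q_z(\xi,t)+o(1))$. Since $g_n(w)=s+\eps_n^2(h+o(1))$, we obtain \eqref{E:quadratic}.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

We begin with two reductions.

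\smallskip\noindent{\em Poissonization.} Poisson processes $\eta^\pm$ with intensity measures $(n\pm n^{2/3})\mu$ can be coupled with $\beta_n$ so that $\eta^-\subset\beta_n\subset\eta^+$, outside an event of probability at most $2e^{-cn^{1/3}}$. By \eqref{E:cover}, adding sources preserves containment. Moreover, all the asymptotic values claimed for $p_n$ exceed a fixed negative power of $n$. So it suffices to prove Theorems~\ref{T:threshold}$(a)$ and \ref{T:window} for a Poisson process $\eta$ with intensity measure $n'\mu$, where $|n'-n|\le n^{2/3}$. Let
\[
\cU=\{z\in bD:\eta\cap G_n(z)=\emptyset\}
\]
be the uncovered set, which is open in $bD$. Since $\Lambda_n=O(\log n)$,
\[
p_n=\BP(\cU\neq\emptyset),\qquad\BP(z\in\cU)=(1+o(1))e^{-\Lambda_n(z)}\quad\text{uniformly in}\ z.
\]

\noindent{\em Averaging the density.} Let $K_n\geq0$ be measurable kernels on $bD\times bD$, supported where $\|z-w\|=o(1)$. Suppose that their $\sigma$-integrals in either variable are at most $C$. Then
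\begin{equation}\label{E:average}
\iint K_n(z,w)\,|f(w)-f(z)|\md\sigma(w)\md\sigma(z)\longrightarrow0.
\end{equation}
Indeed, this is clear for continuous $f$, and replacing $f$ by a continuous $\tilde f$ changes the integral by at most $2C\|f-\tilde f\|_{L^1(\sigma)}$.

\subsection{Theorem~\ref{T:threshold}: the threshold and the conjecture}

\begin{proof}[Proof of Theorem~\ref{T:threshold}]
For $z\in bD$, the set $G_n(z)$ lies within distance $C\sqrt{\de_n}$ of $z$. So Lemma~\ref{L:area}$(a)$ gives $n\sigma(G_n(z))=(1+o(1))k_D(z)g(z)^d\log n$ uniformly. Now $f\geq\theta_0/(k_Dg^d)$ almost everywhere, and this minorant is continuous. Using also \eqref{E:average} with $K_n(z,w)=\de_n^{-d}\one[w\in G_n(z)]$, we get
\begin{equation}\label{E:Lambda}
\inf_{bD}\Lambda_n\geq(\theta_0-o(1))\log n,\qquad\frac{\Lambda_n}{\log n}\to\theta\ \text{in}\ L^1(\sigma).
\end{equation}
For continuous $f$, the latter convergence is uniform on $bD$.

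\smallskip\noindent{\em Step 1. Upper bound for $p_n$.} Fix $\epsilon\in(0,1)$, and define $G_n^\epsilon$ as $G_n$, but with the size function $(1-\epsilon)\bde_n$. By \eqref{E:triangle}, there is a $c_\epsilon>0$ such that $G_n^\epsilon(\zeta)\subset G_n(z)$ whenever $|L(z,\zeta)|\le c_\epsilon\de_n$. By Lemma~\ref{L:area}$(b)$, there are thus $O(\de_n^{-d})$ points $z_i$ such that every $G_n(z)$, $z\in bD$, contains one of the sets $G_n^\epsilon(z_i)$. If $\cU\neq\emptyset$, one of these sets has no source. A union bound and \eqref{E:Lambda} give $p_n\le n^{1-(1-\epsilon)^d\theta_0+o(1)}$.

\smallskip\noindent{\em Step 2. Lower bound for $p_n$.} By \eqref{E:Lambda}, the area of $U=\{z\in bD:\Lambda_n(z)\le(\theta_0+\epsilon)\log n\}$ is bounded away from $0$. By Lemma~\ref{L:area}$(b)$, $U$ contains at least $c_\epsilon n/\log n$ points $z_i$ for which the sets $G_n(z_i)$ are disjoint. The events $\{z_i\in\cU\}$ are independent, so
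\[
1-p_n\le\prod_i\big(1-\BP(z_i\in\cU)\big)\le\exp\big(-n^{1-\theta_0-\epsilon+o(1)}\big).
\]
As $\epsilon$ is arbitrary, $(a)$ follows.

\smallskip\noindent{\em Step 3. The volume.} Assume \eqref{E:H} first. The part $\{h>0\}$ of the layer in Section~\ref{SS:depth} has volume $\int\bde_n\md\sigma+O(\de_n^2)$. For both processes, $\BP(\varphi_n\cap G_n(y)=\emptyset)\le e^{-\Lambda_n(y)}$. So \eqref{E:volume}, \eqref{E:jacobian} and Lemma~\ref{L:depth} give
\[
0\le V_n\le\int\bde_n\md\sigma+C\de_n\eps_n^2,\qquad\BE V_n\geq\int\bde_n\md\sigma-C\de_n\eps_n^2.
\]
Hence $V_n/\de_n$ is bounded and tends to $\int g\md\sigma$ in $L^1$, and therefore in every $L^r$. Without \eqref{E:H}, take positive Lipschitz functions $g^-<g<g^+$ arbitrarily close to $g$, and use that $V_n$ increases with the size function. This proves $(b)$.

Finally,
\begin{equation}\label{E:penalty}
\Delta_n:=\de_V(n)-V_n=\big(\lambda(D)+O(\de_n)\big)\one[P(\varphi_n;\bde_n)\not\subset D].
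\end{equation}
Together with $(a)$ and $(b)$, this gives $(c)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:conj}]
The function $g_*$ is continuous. If $p_n\to0$, then $\theta_0\geq1$, so $g\geq g_*$. Conversely, $g=(1+\epsilon)g_*$ gives $p_n\to0$ for every $\epsilon>0$. Thus $v_D^*(f)=\int g_*\md\sigma$, which is \eqref{E:conj}. By H\"older's inequality,
\[
\int k_D^{-\frac1{d+1}}\md\sigma=\int g_*^{\frac d{d+1}}f^{\frac1{d+1}}\md\sigma\le v_D^*(f)^{\frac d{d+1}}.
\]
Equality holds exactly when $f$ is proportional to $g_*$, that is, to $k_D^{-1/(d+1)}$.
\end{proof}

\subsection{Theorem~\ref{T:window}: the probability of containment}

\begin{proof}[Proof of Theorem~\ref{T:window}]
If $\theta_0<1$, then $\gamma_n\to\infty$ by \eqref{E:Lambda}, and $p_n\to1$. So let $\theta_0\geq1$. For $z\in bD$, write $\Phi=\Phi_{z,\bde_n(z)}$ and $\ell=\ell_{z,\bde_n(z)}$, and put
\[
a=a_n(z)=nf(z)\bde_n(z)^d\approx\log n,\qquad\Psi_z(x)=\Phi(x/a),\qquad\varsigma_n(z)=\bde_n(z)^da^{-m}.
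\]
By Lemma~\ref{L:scaling}$(a)$ and \eqref{E:H}, on any fixed ball in the chart $\Phi$,
\begin{equation}\label{E:local}
\eta\ \text{has intensity}\ (1+o(1))\,a\md v,\qquad\bde_n(\Phi v)/\bde_n(z)=1+o(1/a).
\end{equation}
In the chart $\Psi_z$, the area element is $(1+o(1))\varsigma_n(z)\md x$. By \eqref{E:triangle} and Lemma~\ref{L:scaling}$(d)$, we can fix $A_1$, and then a large $A$, such that for $z'\in bD$,
\[
G_n(z')\cap G_n(z)=\emptyset\ \ \text{if}\ z'\notin\Phi(\BB_{A_1}),\qquad G_n(z')\subset\Phi(\BB_A)\ \ \text{if}\ z'\in\Phi(\BB_{A_1}).
\]

Let $\gamma_n(E)$ denote the integral defining $\gamma_n$, taken over $E\subset bD$. Let $\Xi_Q$ be the Poisson polytope of Appendix~\ref{A:cell}. Since $\Lambda_n=(1+o(1))ak_D$ and $1/\varsigma_n=nfa^{m-1}$, Lemma~\ref{L:cell} and \eqref{E:Lambda} give, uniformly in $E$,
\begin{equation}\label{E:gamma}
\gamma_n(E)=(1+o(1))\int_E\frac{\BP(z\in\cU)}{\varsigma_n(z)}\,\BE\frac1{|\Xi_{Q_z}|}\md\sigma(z)\le n^{o(1)}\sigma(E).
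\end{equation}

We write $\BP_z$ and $\BE_z$ for conditioning on $z\in\cU$. Under $\BP_z$, the process $\eta$ is Poisson with its intensity restricted to $bD\setminus G_n(z)$. By compactness, to prove an asymptotic bound uniformly in $z$, it is enough to prove it along subsequences of points $z_n$ with $Q_{z_n}\to Q$.

\smallskip\noindent{\em Step 1. The uncovered region near $z$.} Let $X_R=\sigma(\cU\cap\Psi_z(\BB_R))/\varsigma_n(z)$. We claim that, for fixed $R$ and $z=z_n$ as above,
\begin{equation}\label{E:hole}
X_R\longrightarrow|\Xi_Q\cap\BB_R|\quad\text{in distribution under}\ \BP_z.
\end{equation}
Use the notation of Lemma~\ref{L:shell}. The function $\ell$ is uniformly Lipschitz on bounded sets. So we can fix $T>R\sup\|\bb\|$ such that a source with $h>T$ covers no point of $\Psi_z(\BB_R)$. A source with $h<-T$ lies in $G_n(z)$, and is therefore absent. Thus only the shell $|h|\le T$ matters.

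Within the shell, $G_n(z)$ is given by $h\le o(1)$, by \eqref{E:local}. So, by \eqref{E:shell1}, the conditional intensity in the coordinates $(h,\psi,\omega)$ converges in total variation to $d\,k(Q)\one[0<h\le T]\md h\md\varpi$. Hence, with probability $1-o(1)$, we can couple the sources in the shell to agree with the points $(h_i,\psi_i,\omega_i)$, $h_i\le T$, that determine $\Xi_Q\cap\BB_R$. By \eqref{E:shell2} and \eqref{E:local}, the set $\{x\in\BB_R:\Psi_zx\in\cU\}$ then lies between the two sets
\[
\{x\in\BB_R:\bb(\psi_i,\omega_i)\cdot x\le h_i\pm o(1)\ \text{for all}\ i\}.
\]
Their volumes tend to $|\Xi_Q\cap\BB_R|$ almost surely, which proves \eqref{E:hole}.

\smallskip\noindent{\em Step 2. The uncovered area away from $z$.} We claim that, uniformly in $z$,
\begin{equation}\label{E:crescent}
n\mu\big(G_n(\Psi_zx)\setminus G_n(z)\big)\geq c\|x\|,\qquad1\le\|x\|\le A_1a.
\end{equation}
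Otherwise, the left-hand side divided by $\|x\|$ tends to $0$ along a subsequence $(z_n,x_n)$. We may assume that $Q_{z_n}\to Q$, $u_n:=x_n/a\to u$ and $x_n/\|x_n\|\to\hat x$.

Suppose that $u=0$. Apply Lemma~\ref{L:shell} with $1/\|u_n\|$ in place of $a_n$. As $1/\|u_n\|\le a$, the error $o(1/a)$ in \eqref{E:local} is still negligible. So the set in \eqref{E:crescent} contains $\{o(1)<h<\bb\cdot\hat x-o(1)\}$, which has $n\mu$-measure $\|x_n\|\big(d\,k(Q)\BE(\bb\cdot\hat x)_++o(1)\big)$. This is a contradiction, since $\BE(\bb\cdot\hat x)_+>0$ (see Appendix~\ref{A:cell}).

Suppose that $u=(\xi,t)\neq0$. Let $\mathcal G(u)=\{v:|\ell_Q(u,v)|\le1\}$. If $\mathcal G(u)\subset\mathcal G(0)$, projecting to $\C^{d-1}$ shows that $\xi=0$, and the fibres over $\xi'=0$ then show that $t=0$. So this inclusion fails. As $\mathcal G(u)$ is the closure of $\{v:|\ell_Q(u,v)|<1\}$, there is a closed ball on which $|\ell_Q(u,v)|<1<|\ell_Q(0,v)|$. Its image under $\Phi$ eventually lies in the set in \eqref{E:crescent}, and has $n\mu$-measure at least $ca\geq c\|x_n\|/A_1$. This is again a contradiction, and \eqref{E:crescent} is proved.

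For a Borel set $E$ with $\sigma(E)\le\de_n^{1/4}$, let $Y_R=\sigma\big((\cU\cap E)\setminus\Psi_z(\BB_R)\big)/\varsigma_n(z)$. We have $\BP_z(z'\in\cU)=\exp(-n'\mu(G_n(z')\setminus G_n(z)))$. Use \eqref{E:crescent} when $z'\in\Phi(\BB_{A_1})$, and \eqref{E:Lambda} otherwise. For $R\geq1$, this gives
\begin{equation}\label{E:tail}
\BE_zY_R\le C\int_{\|x\|>R}e^{-c\|x\|}\md x+n^{o(1)}\sigma(E)\le Ce^{-cR}+o(1).
\end{equation}

\noindent{\em Step 3. Lower bound for a small set.} Let $E$ be as in Step 2. By Fubini's theorem,
\[
\BP(\cU\cap E\neq\emptyset)\geq\BE\int_{\cU\cap E}\frac{\mathrm d\sigma(z)}{\sigma(\cU\cap E)}\geq\int_E\frac{\BP(z\in\cU)}{\varsigma_n(z)}\,\BE_z\frac1{X_R+Y_R}\md\sigma(z).
\]
For $\epsilon>0$, we have $(X_R+Y_R)^{-1}\geq(X_R+\epsilon)^{-1}-Y_R/\epsilon^2$. Apply \eqref{E:hole} and \eqref{E:tail}, and let $n\to\infty$, $R\to\infty$ and $\epsilon\to0$, in this order. In view of \eqref{E:gamma}, we obtain, uniformly over such sets $E$,
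\begin{equation}\label{E:lower}
\BP(\cU\cap E\neq\emptyset)\geq(1-o(1))\gamma_n(E).
\end{equation}

\noindent{\em Step 4. Upper bound for any set.} Let $E$ be a Borel set, and let $E^+$ be its Euclidean $\sqrt{\de_n}$-neighbourhood in $bD$. Fix $\epsilon\in(0,1)$. Objects built from the size function $\bde_n^\circ=(1-\epsilon/\log n)\bde_n$ will carry the superscript $\circ$. These size functions also satisfy \eqref{E:H}, and $\varsigma_n^\circ=(1+o(1))\varsigma_n$. The set $G_n(z)\setminus G_n^\circ(z)$ lies in the shell $|h|\le C\epsilon$. So \eqref{E:shell1} gives
\begin{equation}\label{E:shrink}
\BP(z\in\cU^\circ)\le e^{C\epsilon}\,\BP(z\in\cU),
\end{equation}
with $C$ independent of $\epsilon$.

In the chart at any $\zeta\in bD$, we have $|\ell(0,v)|\le|\ell(x/a,v)|+C\|x\|/a$. Therefore $G_n^\circ(\Psi_\zeta x)\subset G_n(\zeta)$ for $\|x\|\le c\epsilon$. So, if $\zeta\in\cU\cap E$, then $\Psi_\zeta(\BB_{c\epsilon})\subset\cU^\circ\cap E^+$. The values of $\varsigma_n$ on $bD$ are mutually comparable. Hence, for a constant $C_\epsilon$,
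\[
\one[\cU\cap E\neq\emptyset]\le\int_{\cU^\circ\cap E^+}\min\Big\{\frac1{\sigma(\cU^\circ\cap E^+)},\frac{C_\epsilon}{\varsigma_n^\circ(z)}\Big\}\md\sigma(z).
\]
Take expectations. For $z\in E^+\setminus E$, bound the minimum by its second term. For $z\in E$, we have $\Psi_z^\circ(\BB_R)\subset E^+$, so the minimum is at most $\min\{1/X_R^\circ,C_\epsilon\}/\varsigma_n^\circ(z)$. By \eqref{E:hole} and bounded convergence,
\[
\lim_{R\to\infty}\lim_{n\to\infty}\BE_{z_n}^\circ\min\{1/X_R^\circ,C_\epsilon\}=\BE\min\{1/|\Xi_Q|,C_\epsilon\}\le\BE\frac1{|\Xi_Q|}.
\]
With \eqref{E:gamma} and \eqref{E:shrink}, and after enlarging $C_\epsilon$, this gives, uniformly in $E$,
\begin{equation}\label{E:upper}
\BP(\cU\cap E\neq\emptyset)\le(e^{C\epsilon}+o(1))\gamma_n(E)+C_\epsilon\gamma_n(E^+\setminus E).
\end{equation}

\noindent{\em Step 5. Independent boxes.} Fix $A_2\geq1$ such that $G_n(z)$ lies within distance $A_2\sqrt{\de_n}$ of $z$ for all $z\in bD$. Divide $\C^d$ into a grid of cubes of side $\de_n^{1/4}$. For $j=1,2$, let $W_j$ be the set of points of $bD$ within distance $jA_2\sqrt{\de_n}$ of a face of a cube. Under a uniform random translation of the grid, each point lies in $W_2$ with probability at most $C\de_n^{1/4}$. So we can choose the grid with $\gamma_n(W_2)\le C\de_n^{1/4}\gamma_n$. Since $W_1^+\subset W_2$ and $\gamma_n\le n^{o(1)}$, \eqref{E:upper} gives
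\begin{equation}\label{E:walls}
\BP(\cU\cap W_1\neq\emptyset)\le C\de_n^{1/4}\gamma_n=o\big(\min\{1,\gamma_n\}\big).
\end{equation}

Let $E_i$ be the part of $bD\setminus W_1$ in the $i$th cube, and let $p_{n,i}=\BP(\cU\cap E_i\neq\emptyset)$. The event $\{\cU\cap E_i\neq\emptyset\}$ depends only on the sources in the open $i$th cube, so these events are independent. The sets $E_i^+$ are disjoint, have area $O(\de_n^{m/4})$, and satisfy $E_i^+\setminus E_i\subset W_1$. Summing \eqref{E:lower} and \eqref{E:upper}, and letting $\epsilon\to0$, we get $\sum_ip_{n,i}=(1+o(1))\gamma_n$. By \eqref{E:upper} and \eqref{E:gamma}, $\max_ip_{n,i}\to0$. Hence
\[
\BP(\cU\setminus W_1\neq\emptyset)=1-\prod_i(1-p_{n,i})=1-e^{-(1+o(1))\gamma_n}=(1+o(1))(1-e^{-\gamma_n}).
\]
Together with \eqref{E:walls}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:gumbel}]
Here $g_*\in\cont^\alpha(bD)$, so \eqref{E:H} holds in both parts. By Lemma~\ref{L:area}$(a)$, uniformly on $bD$,
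\[
\Lambda_n=\big(1+O(\de_n^{\alpha/2})\big)nfk_D\bde_n^d=n(\bde_n/g_*)^d+o(1).
\]
In $(a)$, it follows that $\gamma_n\to e^{-x}\int\fa_D\md\mu$.

In $(b)$, both conditions fail if $\theta_0<1$. So let $\theta\geq1$ on $bD$, and put $S(t)=\sigma\{\theta\le1+t\}$. Then
\[
\gamma_n\approx(\log n)^{2d-2}\int_{bD}n^{1-\theta}\md\sigma=(\log n)^{2d-2}\int_0^\infty e^{-y}S\Big(\frac y{\log n}\Big)\md y.
\]
If $S(t)=o(t^{2d-2})$, then $\gamma_n\to0$ by dominated convergence. Conversely, $\gamma_n\geq c(\log n)^{2d-2}S(1/\log n)$ and $S$ is monotone, so $\gamma_n\to0$ implies $S(t)=o(t^{2d-2})$. It remains to note that $\theta-1\approx g-g_*$.
\end{proof}

\subsection{Theorem~\ref{T:variance}: expectation and variance asymptotics}

\begin{proof}[Proof of Theorem~\ref{T:variance}]
We use the notation of Section~\ref{SS:depth}. For $y=y(z,h)$ and $y'=y(z',h')$, put
\[
M=\Lambda_n(y),\qquad M'=\Lambda_n(y'),\qquad M''=n\mu\big(G_n(y)\cap G_n(y')\big).
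\]
These quantities are $O(\log n)$, uniformly.

\smallskip\noindent{\em Step 1. The local limit.} Apply \eqref{E:average} to $K_n(z,w)=n\one[\qd(z,w)\le R]$, for $R=1,2,\dots$. By \eqref{E:balls}, every subsequence has a further subsequence along which, for almost every $z$,
\[
f(\Phi_z(\eps_n\,\cdot))\to f(z)\quad\text{in}\ L^1_{\mathrm{loc}}(\R^m).
\]
It suffices to prove the theorem along such subsequences. Fix such a point $z$. Since $\det\mathcal Q_z=\chi(z)^mf(z)^2$, there is a linear map $\mathsf T$ with $\mathcal Q_z(x)=\chi(z)\|\mathsf Tx\|^2$ and $\det\mathsf T=f(z)$.

Fix $h,h'\in\R$ and $x\in\R^m$, and let $z'=\Phi_z(\eps_nx)$. In the chart $x'\mapsto\Phi_z(\eps_nx')$, the measure $n\sigma$ has density $1+o(1)$. The sets $G_n(y)$ and $G_n(y')$ stay bounded in this chart, by Lemma~\ref{L:depth}$(a)$. So \eqref{E:quadratic} gives
\begin{equation}\label{E:limit}
(M,M',M'')\longrightarrow(|B|,|B'|,|B\cap B'|).
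\end{equation}
Here $B,B'$ are the balls with centres $0,\mathsf Tx$ and radii $\sqrt{h_+/\chi(z)}$, $\sqrt{h'_+/\chi(z)}$.

\smallskip\noindent{\em Step 2. The expectation.} For both processes, $\BP(\varphi_n\cap G_n(y)=\emptyset)=(1+o(1))e^{-M}$ uniformly. By \eqref{E:volume} and \eqref{E:jacobian},
\[
\frac{\int\bde_n\md\sigma-\BE V_n}{\de_n\eps_n^2}=\iint\Big(\BP\big(\varphi_n\cap G_n(y)=\emptyset\big)-\one[h\le0]\Big)\md h\md\sigma(z)+o(1).
\]
By Lemma~\ref{L:depth}, the integrand vanishes for $h<-1$, and is $O(\exp(-ch_+^{m/2}))$. By \eqref{E:limit} and dominated convergence, the integral tends to
\[
\int_{bD}\int_0^\infty e^{-\kappa_m(h/\chi)^{m/2}}\md h\md\sigma=e_m\int_{bD}\chi\md\sigma.
\]
This proves \eqref{E:mean}. Since $\int_0^\infty\kappa_mh^{m/2}e^{-\kappa_mh^{m/2}}\md h=2e_m/m$, the same argument gives
\begin{equation}\label{E:first}
\frac1{\de_n\eps_n^2}\int_DMe^{-M}\md\lambda(y)\longrightarrow\frac{2e_m}m\int_{bD}\chi\md\sigma.
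\end{equation}

\noindent{\em Step 3. The variance for $\eta_n$.} By \eqref{E:volume},
\[
\BV V_n=\iint K(y,y')\md\lambda(y)\md\lambda(y'),\qquad K(y,y')=e^{-M-M'}\big(e^{M''}-1\big).
\]
We have $0\le K\le e^{-\max\{M,M'\}}$. If $K\neq0$, then Lemma~\ref{L:depth}$(a)$ shows that $h,h'\geq-1$ and $\qd(z,z')^2\le C(h+h'+2)$. So we may substitute $z'=\Phi_z(\eps_nx)$, with $\mathrm d\sigma(z')=(1+o(1))\md x/n$. By Lemma~\ref{L:depth}$(b)$ and \eqref{E:balls},
\[
K\le C\exp\big(-ch_+^{m/2}-c(h'_+)^{m/2}\big)\,\one\big[h,h'\geq-1,\ \|x\|^2\le C(h+h'+2)\big].
\]
This bound is integrable in $(x,h,h')$ and does not depend on $z$. Apply dominated convergence and \eqref{E:limit}, and change variables to $(\mathsf Tx,h/\chi,h'/\chi)$. We obtain $c_m<\infty$ and
\begin{equation}\label{E:second}
\frac n{\de_n^2\eps_n^4}\iint K\md\lambda\md\lambda\longrightarrow c_m\int_{bD}\frac{\chi^2}f\md\sigma.
\end{equation}
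As $\frac2d-\frac4m=-\frac2{d(2d-1)}$, this is \eqref{E:var} for $\eta_n$.

\smallskip\noindent{\em Step 4. The variance for $\beta_n$.} The covariance of the indicators in \eqref{E:volume} is now
\[
\Big(1-\frac{M+M'-M''}n\Big)^n-\Big(1-\frac Mn\Big)^n\Big(1-\frac{M'}n\Big)^n=\int_0^{M''}\!\phi(t)\md t-\int_0^{MM'/n}\!\phi(t)\md t,
\]
where $\phi(t)=(1-(M+M'-t)/n)^{n-1}=(1+o(1))e^{t-M-M'}$ uniformly. So it equals
\[
(1+o(1))K(y,y')-(1+o(1))\frac{Me^{-M}M'e^{-M'}}n.
\]
Integrating, and using \eqref{E:first} and \eqref{E:second}, we get \eqref{E:var} for $\beta_n$.

\smallskip\noindent{\em Step 5. Positivity.} In the definition of $c_m$, use that $e^t-1>t$ for $t>0$, and that $\int|B\cap B'|\md x=|B||B'|$. This gives
\[
c_m>\Big(\int_0^\infty|B|e^{-|B|}\md h\Big)^2=\Big(\frac{2e_m}m\Big)^2.
\]
By the Cauchy--Schwarz inequality, $(\int\chi\md\sigma)^2\le\int\chi^2f^{-1}\md\sigma$. So $\mathfrak s>0$ in both cases.
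\end{proof}

\subsection{Theorem~\ref{T:clt}: normal approximation}

\begin{proof}[Proof of Theorem~\ref{T:clt}]
For $(a)$, we apply Theorem~\ref{T:LSY} to
\[
H(\varphi)=\frac n{\de_n\eps_n^2}\,\lambda\big(D\setminus P(\varphi;\bde_n)\big).
\]
By Theorem~\ref{T:variance}, $\BV H(\varphi_n)\approx n$, so condition (iii) holds. Each process $\cX$ in Theorem~\ref{T:LSY} satisfies $\BP(\cX\cap S=\emptyset)\le e^{-n\mu(S)/2}$ for all Borel sets $S\subset bD$.

\smallskip\noindent{\em Step 1. First differences.} By \eqref{E:volume},
\[
D_wH(\cX)=\frac n{\de_n\eps_n^2}\int_D\one[w\in G_n(y),\ \cX\cap G_n(y)=\emptyset]\md\lambda(y).
\]
Minkowski's integral inequality, \eqref{E:jacobian}, Lemma~\ref{L:depth} and \eqref{E:balls} give
\[
\big(\BE|D_wH(\cX)|^5\big)^{1/5}\le C\int_{-1}^{A_0/\eps_n^2}n\sigma\big(\mathtt B(w,C\sqrt{h+1})\big)\,e^{-ch_+^{m/2}}\md h\le C.
\]
This is condition (i).

\smallskip\noindent{\em Step 2. Second differences.} Suppose that $D^2_{w,w'}H(\cX)\neq0$. By the formula above, there is a point $y=y(z,h)$ such that $w,w'\in G_n(y)$ and $\cX\cap G_n(y)=\emptyset$. Put $\rho=\qd(w,w')$. By Lemma~\ref{L:depth}$(a)$, $\rho^2\le C(h+1)\le C/\eps_n^2$. If $\rho$ exceeds a suitable constant, then $4^j\le h<4^{j+1}$ for an integer $j\geq0$ with $c\rho\le2^j\le C/\eps_n$. In that case, $z\in\mathtt B(w,C2^j)$, and $\mathtt B(z,2^j/C_0)$ contains no point of $\cX$.

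For each such $j$, fix a maximal family of disjoint balls $\mathtt B(\zeta,c_12^j)$ with centres in $\mathtt B(w,C2^j)$, where $c_1>0$ is a small constant. By \eqref{E:balls}, the family has bounded cardinality. By maximality, one of its balls meets $\mathtt B(z,c_12^j)$. If $c_1$ is small enough, this ball lies in $\mathtt B(z,2^j/C_0)$, and so it misses $\cX$. The probability that some ball of the family misses $\cX$ is at most $C\exp(-c2^{jm})$. Summing over $j$, we get, for all $w,w'$,
\[
\BP\big(D^2_{w,w'}H(\cX)\neq0\big)\le Ce^{-c\,\qd(w,w')^m}\,\one[\qd(w,w')\le C/\eps_n].
\]
By \eqref{E:balls}, any fixed positive power of the right-hand side has bounded integral against $n\md\mu(w')$. This gives condition (ii), and $(a)$ follows.

\smallskip\noindent{\em Step 3. The penalty.} Let $p_n\to0$. By \eqref{E:penalty}, $0\le\BE\Delta_n\le Cp_n$ and $\BV\Delta_n=(\lambda(D)^2+o(1))p_n$. Since $0\le V_n\le C\de_n$, we also have $|\BC(\Delta_n,V_n)|\le C\de_np_n$. This proves the formula for $\tilde\tau_n^2:=\BV\de_V(n)$.

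Let $X_n$ and $Y_n$ be the standardized versions of $V_n$ and $\de_V(n)$. Then
\[
Y_n=\frac{\tau_n}{\tilde\tau_n}X_n+\frac{\Delta_n-\BE\Delta_n}{\tilde\tau_n},\qquad\text{and}\qquad\Big|\frac{\tau_n}{\tilde\tau_n}-1\Big|+\frac{\BE\Delta_n}{\tilde\tau_n}+\BP(\Delta_n\neq0)\le\frac{Cp_n}{\tau_n^2}.
\]
Thus $\BE|Y_n-X_n|\le Cp_n/\tau_n^2$, and $(a)$ gives the bound for $d_W$. For $d_K$, we may assume that $p_n/\tau_n^2$ is small. We then discard the event $\{\Delta_n\neq0\}$, and use that $d_K(sX+t,Z)\le d_K(X,Z)+C(|s-1|+|t|)$ for $s\in[1/2,2]$.

Finally, $\BE\Delta_n/\tilde\tau_n\le C\sqrt{p_n}\to0$, so $Y_n-(\tau_n/\tilde\tau_n)X_n\to0$ in probability. If $p_n/\tau_n^2\not\to0$, then $\tau_n/\tilde\tau_n\to s<1$ along a subsequence. Along it, $Y_n$ converges in distribution to $sZ$, and not to $Z$. The statement about $\theta_0$ follows from Theorem~\ref{T:threshold}$(a)$ and \eqref{E:var}.
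\end{proof}

\appendix
\section{Normal approximation for Poisson and binomial processes}\label{A:normal}

For a function $H$ of finite point configurations, let $D_wH(\varphi)=H(\varphi\cup\{w\})-H(\varphi)$ and $D^2_{w,w'}H=D_wD_{w'}H$. We use the following special case of two theorems of Lachi\`eze-Rey, Schulte and Yukich, which build on \cite{LPS} and \cite{LRP}. It is the case $p=1$ of \cite[Theorems 3.1 and 3.2]{LSY}, where each error term is $O(n^{-1/2})$ under (i)--(iii). For $d_W$, see the end of Section 3 there.

\begin{theorem}\label{T:LSY}
Let $n\geq3$, $K\geq1$, and let $H$ be bounded and measurable. Let $\cX$ range over the processes $\eta_n\cup\mathcal A$ in the Poisson case, and $\beta_j\cup\mathcal A$, $n-3\le j\le n-1$, in the binomial case. Here $\mathcal A\subset bD$ is any deterministic set with at most two points. Suppose that, for a measurable function $\phi$ and all $\cX,w,w'$,
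\begin{itemize}
\item[\rm(i)] $\BE|D_wH(\cX)|^5\le K$;
\item[\rm(ii)] $\BP(D^2_{w,w'}H(\cX)\neq0)\le\phi(w,w')$, and $n\int\phi(w,\cdot)^{1/20}\md\mu\le K$;
\item[\rm(iii)] $\BV H(\varphi_n)\geq n/K$.
\end{itemize}
Then there is a constant $C_K$, depending only on $K$, such that
\[
d_\bullet\Bigg(\frac{H(\varphi_n)-\BE H(\varphi_n)}{\sqrt{\BV H(\varphi_n)}},Z\Bigg)\le\frac{C_K}{\sqrt n},\qquad d_\bullet\in\{d_K,d_W\}.
\]
\end{theorem}

\section{The model for an uncovered region}\label{A:cell}

Let $(h_i,\psi_i,\omega_i)$ be the points of a Poisson process with intensity measure $d\,k(Q)\one[h>0]\md h\md\varpi$. With $\bb$ as in \eqref{E:b}, define
\[
\Xi=\Xi_Q=\{x\in\R^m:\bb(\psi_i,\omega_i)\cdot x\le h_i\ \text{for all}\ i\}.
\]
The vector $\bb$ is bounded and has mean zero. Suppose that $\bb\cdot(\xi,t)=0$ almost surely. Replacing $\omega$ by $-\omega$ shows that $t=0$, and then $\xi=0$. Hence
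\[
\|x\|_Q:=d\,k(Q)\,\BE(\bb\cdot x)_+=\tfrac12d\,k(Q)\,\BE|\bb\cdot x|
\]
is a norm, and $\BP(x\in\Xi)=e^{-\|x\|_Q}$. The following computation counts vertices, in the spirit of \cite{Ja,PY1}. It does not require the law of $\bb$ to be symmetric.

\begin{lemma}\label{L:cell}
$\BE\,|\Xi_Q|^{-1}=\fa(Q)\,k(Q)^{m-1}$.
\end{lemma}

\begin{proof}
Let $\varrho$ be $d\,k(Q)$ times the law of $\bb$. Then $\Xi$ is generated by Poisson pairs $(h,b)$ with intensity measure $\one[h>0]\md h\md\varrho$. Only finitely many of the hyperplanes $b\cdot x=h$ meet a given ball, so $0$ is an interior point of $\Xi$. As $\Xi$ is convex and $\BE|\Xi|<\infty$, it is almost surely a bounded polytope. The variables $h$ have a density, so almost surely no $m+1$ of the hyperplanes share a point. Each vertex thus lies on exactly $m$ hyperplanes, with linearly independent normals $b_1,\dots,b_m$. The normal cones at the vertices tile $\R^m$, so the angles $\angle(b_1,\dots,b_m)$ sum to $1$.

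Divide this sum by $|\Xi|$, and apply the multivariate Mecke formula \cite[Theorem 4.4]{LP}. Let $\mathcal K=\{y:b_i\cdot y\le0,\ 1\le i\le m\}$. Replace $(h_1,\dots,h_m)$ by the solution $x\in-\mathcal K$ of the equations $b_i\cdot x=h_i$. With $b=(b_1,\dots,b_m)$, we get
\begin{equation}\label{E:mecke}
\BE\frac1{|\Xi|}=\frac1{m!}\int|\det b|\,\angle(b)\int_{-\mathcal K}\BE\,\frac{\one[x\in\Xi]}{|(\Xi-x)\cap\mathcal K|}\md x\md\varrho^m(b).
\end{equation}
Given $x\in\Xi$, the generating pairs form a Poisson process on $\{h>(b\cdot x)_+\}$. The set $\Xi-x$ is generated by the pairs $(h-b\cdot x,b)$, which form a Poisson process on $\{h>(-b\cdot x)_+\}$. So it has the law of $\Xi$ given $-x\in\Xi$. Moreover, $\BP(x\in\Xi)=\BP(-x\in\Xi)$. The inner integral in \eqref{E:mecke} therefore equals
\[
\BE\int_{-\mathcal K}\frac{\one[-x\in\Xi]}{|\Xi\cap\mathcal K|}\md x=1.
\]
Since $\varrho$ has mass $d\,k(Q)$, the claim follows from the definition of $\fa(Q)$.
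\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} D. Aldous, \emph{Probability Approximations via the Poisson Clumping Heuristic}, Springer, 1989.

\bibitem{AGY} S. Athreya, P. Gupta and D. Yogeshwaran, Volume approximation of strongly $\C$-convex domains by random polyhedra, \emph{Adv. Math.} (2023). Numbering as in arXiv:2203.12444.

\bibitem{BR} K. B\"or\"oczky, Jr. and M. Reitzner, Approximation of smooth convex bodies by random circumscribed polytopes, \emph{Ann. Appl. Probab.} 14 (2004), 239--273.

\bibitem{CY} P. Calka and J. E. Yukich, Variance asymptotics for random polytopes in smooth convex bodies, \emph{Probab. Theory Related Fields} 158 (2014), 435--463.

\bibitem{FN} L. Flatto and D. J. Newman, Random coverings, \emph{Acta Math.} 138 (1977), 241--264.

\bibitem{GS} S. Glasauer and R. Schneider, Asymptotic approximation of smooth convex bodies by polytopes, \emph{Forum Math.} 8 (1996), 363--377.

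\bibitem{Gu} P. Gupta, Volume approximations of strongly pseudoconvex domains, \emph{J. Geom. Anal.} 27 (2017), 1029--1064.

\bibitem{Ha} P. Hall, Distribution of size, structure and number of vacant regions in a high-intensity mosaic, \emph{Z. Wahrsch. Verw. Gebiete} 70 (1985), 237--261.

\bibitem{Ja} S. Janson, Random coverings in several dimensions, \emph{Acta Math.} 156 (1986), 83--118.

\bibitem{LRP} R. Lachi\`eze-Rey and G. Peccati, New Berry--Esseen bounds for functionals of binomial point processes, \emph{Ann. Appl. Probab.} 27 (2017), 1992--2031.

\bibitem{LSY} R. Lachi\`eze-Rey, M. Schulte and J. E. Yukich, Normal approximation for stabilizing functionals, \emph{Ann. Appl. Probab.} 29 (2019), 931--993. Numbering as in arXiv:1702.00726.

\bibitem{LS} L. Lanzani and E. M. Stein, The Cauchy integral in $\C^n$ for domains with minimal smoothness, \emph{Adv. Math.} 264 (2014), 776--830.

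\bibitem{LPS} G. Last, G. Peccati and M. Schulte, Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization, \emph{Probab. Theory Related Fields} 165 (2016), 667--723.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{Pe} M. D. Penrose, Random Euclidean coverage from within, \emph{Probab. Theory Related Fields} 185 (2023), 747--814.

\bibitem{PY1} M. D. Penrose and X. Yang, On the rate of convergence in the Hall--Janson coverage theorem, arXiv:2405.16461.

\bibitem{PY2} M. D. Penrose and X. Yang, Random coverage of a manifold with boundary, arXiv:2509.19278.

\bibitem{Re} M. Reitzner, Random points on the boundary of smooth convex bodies, \emph{Trans. Amer. Math. Soc.} 354 (2002), 2243--2278.

\bibitem{RS} M. Reitzner and M. Sonnleitner, Central limit theorems for random boundary polytopes, arXiv:2509.20058.

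\bibitem{SW} C. Sch\"utt and E. Werner, Polytopes with vertices chosen randomly from the boundary of a convex body, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1807, Springer, 2003, 241--422.

\bibitem{Yu} J. E. Yukich, Limit theorems for multi-dimensional random quantizers, \emph{Electron. Commun. Probab.} 13 (2008), 507--517.

\bibitem{Za} P. L. Zador, Asymptotic quantization error of continuous signals and the quantization dimension, \emph{IEEE Trans. Inform. Theory} 28 (1982), 139--149.

\end{thebibliography}

\end{document}
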